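\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title[A short proof for Cayley graphs on nilpotent groups]{A short proof that
isomorphisms of Cayley graphs on nilpotent groups are affine modulo torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cayley graph, nilpotent group, bi-orderable group, bounded
automorphism, maximum principle}
\subjclass[2020]{05C25, 20F18, 20F60, 05C63}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{Step}{Step}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{rems}[equation]{Remarks}
\newtheorem*{notation*}{Notation}

\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\dist}{dist}
\newcommand{\quot}{\overline}
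\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\begin{abstract}
Consider two nilpotent groups, each with a connected Cayley graph of finite
valency. D.\,W.\,Morris, J.\,Morris, and G.\,Verret proved that any isomorphism
between the graphs becomes an affine map once the torsion subgroups are factored
out. We give a short, self-contained proof. Its main ingredient is a maximum
principle: on a bi-orderable group, an automorphism of such a Cayley graph that
moves vertices a bounded distance is a translation by a central element. The
abelian cases, due to A.\,A.\,Ryabchenko and C.\,L\"oh, need no separate
treatment.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The multiplication of a group cannot always be recovered from an unlabelled
Cayley graph. D.\,W.\,Morris, J.\,Morris, and G.\,Verret \cite{MMV} showed that
it can be recovered if the group is torsion-free and nilpotent, and the graph is
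connected and has finite valency. The purpose of this note is to simplify the
proof of their theorem, and of its extension to groups with torsion.

\begin{defn}
An \emph{affine bijection} between groups $G_1$ and~$G_2$ is a map of the form
$x \mapsto h \, \alpha(x)$, where $h \in G_2$ and $\alpha \colon G_1 \to G_2$ is
an isomorphism of groups.
\end{defn}

\begin{thm}[Morris-Morris-Verret {\cite[\S3]{MMV}}] \label{TorsionFree}
Assume
	\begin{itemize}
	\item $G_i$ is a torsion-free, nilpotent group that is generated by a finite,
	symmetric set~$S_i$, for $i = 1,2$,
	and
	\item $\varphi \colon \Cay(G_1;S_1) \to \Cay(G_2;S_2)$ is a graph isomorphism.
	\end{itemize}
Then $\varphi$ is an affine bijection from $G_1$ to~$G_2$. In particular, the two
groups are isomorphic.
\end{thm}

\begin{rem}
Two cases of Theorem~\ref{TorsionFree} predate \cite{MMV}. The abelian case is
due to A.\,A.\,Ryabchenko \cite{Ryabchenko}, and the case of automorphisms of a
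single Cayley graph is due to R.\,G.\,M\"oller and N.\,Seifter
\cite[Thm.~4.1(1)]{MoellerSeifter}.
\end{rem}

In any finitely generated, nilpotent group, the elements of finite order form a
finite, normal subgroup with torsion-free quotient
\cite[\S1.2]{LennoxRobinson}. The next theorem therefore applies to all such
groups, with this \emph{torsion subgroup} in the role of~$N_i$. For abelian
groups it goes back to C.\,L\"oh \cite{Loeh}.

\begin{thm}[Morris-Morris-Verret {\cite[\S4]{MMV}}] \label{Torsion}
Assume
	\begin{itemize}
	\item $G_i$ is a group that is generated by a finite, symmetric set~$S_i$,
	for $i = 1,2$,
	\item $N_i \trianglelefteq G_i$ is finite, and $G_i/N_i$ is torsion-free and
	nilpotent, for $i = 1,2$,
	and
	\item $\varphi \colon \Cay(G_1;S_1) \to \Cay(G_2;S_2)$ is a graph isomorphism.
	\end{itemize}
Then $\varphi(xN_1) = \varphi(x) N_2$ for all $x \in G_1$, and the resulting map
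from $G_1/N_1$ to $G_2/N_2$ is an affine bijection.
\end{thm}

We deduce both theorems from one observation (Proposition~\ref{MaxPrinciple}).
Translation by a central element moves all vertices a bounded distance, and this
property can be seen in the unlabelled graph. If the group has a bi-invariant
order, then no other graph automorphism has the property, as one finds by
looking at a vertex whose displacement is largest in the order. So a graph
isomorphism respects the centres, and we can induct on the nilpotency class. The
same observation shows that the cosets of the torsion subgroups are respected.

\begin{rems} \
	\begin{enumerate}
	\item The proof in \cite{MMV} takes Ryabchenko's theorem as its base case. To
	locate a suitable central subgroup, it uses convex geodesics in auxiliary
	Cayley graphs, G.\,R.\,Conner's description of the elements of translation
	number zero \cite{Conner}, and the theory of isolators and Hirsch rank.
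	Torsion requires a further argument, adapted from \cite{Loeh}, that counts
	geodesics. Proposition~\ref{MaxPrinciple} replaces all of this. We use only
	two textbook facts about nilpotent groups, and their proofs are included
	(Lemma~\ref{NilpFacts}).

	\item Three ideas are retained from \cite{MMV}. The first is to take a largest
	element under a bi-invariant order. (There it is a largest generator,
	following the extremal choices in \cite{Loeh,Ryabchenko}.) The second is to
	induct by factoring out a central subgroup. The third is the finiteness
	argument in Step~\ref{Lift} of Section~\ref{TorsionFreeSect}, which is
	essentially the one that ends \cite[\S3]{MMV}.

	\item Automorphisms that move vertices a bounded distance were studied by
	V.\,I.\,Trofimov \cite{Trofimov}; see also \cite{GISWW}. Their connection with
	finite conjugacy classes is well known (see, for example,
	\cite[\S2]{Baburin}). We borrow the notion, but none of the structure theory.
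	\end{enumerate}
\end{rems}

Section~\ref{PrelimSect} collects the background, and Section~\ref{OrderSect}
proves the maximum principle. Theorems~\ref{TorsionFree} and~\ref{Torsion} follow
in Sections~\ref{TorsionFreeSect} and~\ref{TorsionSect}, respectively.

\section{Preliminaries} \label{PrelimSect}

\begin{defn}
Let $S$ be a generating set of a group~$G$ that is \emph{symmetric}, meaning that
$S^{-1} = S$. The \emph{Cayley graph} $\Cay(G;S)$ has vertex set~$G$, and the set
of neighbours of a vertex~$x$ is~$xS$. We write $\dist_S$ for the distance in this
connected graph. (We permit $e \in S$, which puts a loop at each vertex, because
this is convenient when passing to quotients.)
\end{defn}

Thus, an isomorphism from $\Cay(G_1;S_1)$ to $\Cay(G_2;S_2)$ is a bijection
$\varphi \colon G_1 \to G_2$, such that
	\begin{equation} \label{IsoEq}
	\varphi(xS_1) = \varphi(x) \, S_2 \quad \text{for all $x \in G_1$.}
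	\end{equation}
Left translations are graph automorphisms. So, in proving the theorems, we may
replace $\varphi$ with $x \mapsto \varphi(e)^{-1} \varphi(x)$, and thereby assume
$\varphi(e) = e$.

\begin{rem} \label{Quotient}
Suppose $\varphi$ is as in~\eqref{IsoEq}, $K_i \trianglelefteq G_i$, and
$\varphi(xK_1) = \varphi(x) K_2$ for all~$x$. Then $\varphi$ induces a bijection
$\quot\varphi \colon G_1/K_1 \to G_2/K_2$. Reducing \eqref{IsoEq} modulo~$K_2$
shows that $\quot\varphi$ is an isomorphism from $\Cay(G_1/K_1; \quot{S_1})$ to
$\Cay(G_2/K_2; \quot{S_2})$, where $\quot{S_i}$ is the image of~$S_i$.
\end{rem}

\begin{defn}
A total order~$\preceq$ on a group is \emph{bi-invariant} if $x \preceq y$ implies
$gxh \preceq gyh$ for all $g$ and~$h$. A group that admits such an order is
\emph{bi-orderable}.
\end{defn}

\begin{lem} \label{NilpFacts}
If $G$ is a torsion-free, nilpotent group, then
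	\begin{enumerate}
	\item \label{NilpFacts-centre} \cite[2.3.8(ii)]{LennoxRobinson}
	$G/Z(G)$ is torsion-free, and
	\item \label{NilpFacts-order} \cite[Cor.~3.3.2]{KopytovMedvedev}
	$G$ is bi-orderable.
	\end{enumerate}
\end{lem}

\begin{proof}
We recall the standard arguments. Let $\{e\} = C_0 \le C_1 \le \cdots \le C_c = G$
be the upper central series.

(\ref{NilpFacts-centre}) It suffices to show that all factors of the series are
torsion-free. This is clear for $C_1/C_0$; assume it for $C_i/C_{i-1}$. Given
$x \in C_{i+1} \smallsetminus C_i$, choose $g \in G$ with
$[x,g] \in C_i \smallsetminus C_{i-1}$. For $k \ge 1$, we have
$[x^k,g] \equiv [x,g]^k \not\equiv e \pmod{C_{i-1}}$, so $x^k \notin C_i$.

(\ref{NilpFacts-order}) Each $C_i/C_{i-1}$ is torsion-free and abelian, so it
embeds in a rational vector space, and can be ordered lexicographically. Call
$x \in C_i \smallsetminus C_{i-1}$ positive if its image in $C_i/C_{i-1}$ is
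positive. The set~$P$ of positive elements of~$G$ is closed under multiplication
and conjugation, and contains exactly one of $x$ and~$x^{-1}$ for each $x \ne e$.
So $x \prec y \Leftrightarrow x^{-1} y \in P$ defines a bi-invariant order.
\end{proof}

\section{Bi-orderable groups} \label{OrderSect}

\begin{defn}[{\cite{Trofimov}}]
An automorphism~$f$ of $\Cay(G;S)$ is \emph{bounded} if
$\sup_{x \in G} \dist_S \bigl( x, f(x) \bigr) < \infty$.
\end{defn}

The subgroup~$N$ in the following two results is needed only for groups with
torsion. For Theorem~\ref{TorsionFree}, take $N = \{e\}$ and ignore the bars.

\begin{prop} \label{MaxPrinciple}
Assume
	\begin{itemize}
	\item $G$ is a group that is generated by a finite, symmetric set~$S$,
	\item $x \mapsto \quot x$ is the natural map from~$G$ to a bi-orderable
	quotient $\quot G = G/N$,
	and
	\item $f$ is a bounded automorphism of $\Cay(G;S)$.
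	\end{itemize}
Then there exists $a \in Z(\quot G)$, such that $\quot{f(x)} = \quot x \, a$ for
all $x \in G$.
\end{prop}

\begin{proof}
Fix a bi-invariant order~$\preceq$ on~$\quot G$, and define
$\delta \colon G \to \quot G$ by $\delta(x) = \quot{x}^{\,-1} \, \quot{f(x)}$.
The elements $x^{-1} f(x)$ all lie in one finite ball, so $\delta$ takes only
finitely many values. Let $a$ be the largest, and let $x$ be any vertex with
$\delta(x) = a$. Since the graph is connected, it suffices to show that $a$~is
central and that $\delta(xs) = a$ for all $s \in S$.

By \eqref{IsoEq}, there is a permutation~$\sigma$ of~$S$, such that
$f(xs) = f(x) \, \sigma(s)$ for all $s \in S$. Hence
	\begin{equation} \label{DeltaEq}
	\delta(xs) = \quot{s}^{\,-1} \, a \, \quot{\sigma(s)} .
	\end{equation}
Since $\delta(xs) \preceq a$, this gives
	\begin{equation} \label{SigmaIneq}
	\quot{\sigma(s)} \preceq a^{-1} \, \quot s \, a \quad \text{for all $s \in S$.}
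	\end{equation}

List the elements of~$S$ as $s_1,\ldots,s_m$, with
$\quot{s_1} \preceq \cdots \preceq \quot{s_m}$. For each~$i$, the
permutation~$\sigma$ cannot map $\{s_1,\ldots,s_i\}$ into
$\{s_1,\ldots,s_{i-1}\}$, so there is some $j \le i$ with
$\quot{s_i} \preceq \quot{\sigma(s_j)}$. Then
	$$ \quot{s_i}
	\preceq \quot{\sigma(s_j)}
	\preceq a^{-1} \, \quot{s_j} \, a
	\preceq a^{-1} \, \quot{s_i} \, a . $$
Thus $a \, \quot s \preceq \quot s \, a$ for all $s \in S$. Applying this
to~$s^{-1}$, and multiplying by~$\quot s$ on both the left and the right, yields
the opposite inequality $\quot s \, a \preceq a \, \quot s$. So $a$ commutes with
every generator, and is therefore central.

Now \eqref{SigmaIneq} gives
$\quot s \succeq \quot{\sigma(s)} \succeq \quot{\sigma^2(s)} \succeq \cdots$.
This sequence returns to~$\quot s$, because $\sigma$ has finite order, so
$\quot{\sigma(s)} = \quot s$. By \eqref{DeltaEq}, we have $\delta(xs) = a$.
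\end{proof}

\begin{rem}
If $G = \quot G = \ZZ^d$, then summing \eqref{DeltaEq} over~$S$ shows that
$\delta$ is harmonic. In that case, the proposition reduces to the classical fact
that a harmonic function that attains its maximum is constant. The proof above is
modelled on this, with sorting in place of summing.
\end{rem}

\begin{cor} \label{Multiplicative}
Assume
	\begin{itemize}
	\item $G_i$ is a group that is generated by a finite, symmetric set~$S_i$,
	for $i = 1,2$,
	\item $\varphi \colon \Cay(G_1;S_1) \to \Cay(G_2;S_2)$ is an isomorphism with
	$\varphi(e) = e$,
	\item $\quot{G_2} = G_2/N$ is a bi-orderable quotient of~$G_2$,
	and
	\item $z \in G_1$ has only finitely many conjugates.
	\end{itemize}
Then $\quot{\varphi(z)}$ is central in~$\quot{G_2}$, and
$\quot{\varphi(zx)} = \quot{\varphi(z)} \; \quot{\varphi(x)}$ for all $x \in G_1$.
\end{cor}

\begin{proof}
Define an automorphism~$f$ of $\Cay(G_2;S_2)$ by
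$f \bigl( \varphi(x) \bigr) = \varphi(zx)$. It is bounded, because
	$$ \dist_{S_2} \bigl( \varphi(x), \varphi(zx) \bigr)
	= \dist_{S_1}(x, zx)
	= \dist_{S_1}(e, x^{-1} z x) . $$
So Proposition~\ref{MaxPrinciple} provides a central element~$a$ with
$\quot{\varphi(zx)} = a \, \quot{\varphi(x)}$ for all~$x$. Putting $x = e$ shows
$a = \quot{\varphi(z)}$.
\end{proof}

\section{Torsion-free nilpotent groups} \label{TorsionFreeSect}

We now prove Theorem~\ref{TorsionFree}, by induction on the nilpotency class
of~$G_1$. If the class is~$0$, then both groups are trivial, so suppose it is
positive. We may assume $\varphi(e) = e$, and our task is to show that $\varphi$
is a homomorphism.

\begin{notation*}
Write $Z_i$ for the centre of~$G_i$.
\end{notation*}

\begin{Step} \label{Centre}
We have $\varphi(Z_1) = Z_2$, and $\varphi(xz) = \varphi(x) \, \varphi(z)$ for all
$x \in G_1$ and $z \in Z_1$.
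\end{Step}

\begin{proof}
Both groups are bi-orderable, by Lemma~\ref{NilpFacts}(\ref{NilpFacts-order}).
Corollary~\ref{Multiplicative} (with $N$ trivial) gives the formula, and also the
inclusion $\varphi(Z_1) \subseteq Z_2$. Applying it to~$\varphi^{-1}$ gives the
reverse inclusion.
\end{proof}

\begin{Step} \label{ModCentre}
We have $\varphi(xy) \in \varphi(x) \, \varphi(y) \, Z_2$ for all $x,y \in G_1$.
\end{Step}

\begin{proof}
Step~\ref{Centre} implies $\varphi(xZ_1) = \varphi(x) Z_2$, so $\varphi$ induces
an isomorphism~$\quot\varphi$ between Cayley graphs on $G_1/Z_1$ and $G_2/Z_2$
(see Remark~\ref{Quotient}). These nilpotent groups are torsion-free, by
Lemma~\ref{NilpFacts}(\ref{NilpFacts-centre}), and $G_1/Z_1$ has smaller class
than~$G_1$. By induction, $\quot\varphi$ is affine. It fixes the identity element,
so it is a homomorphism.
\end{proof}

\begin{Step} \label{Lift}
The map $\varphi$ is a homomorphism.
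\end{Step}

\begin{proof}
Let $x \in G_1$ and $s \in S_1$. By Step~\ref{ModCentre}, there exists
$w \in Z_2$ with $\varphi(xs) = \varphi(x) \, \varphi(s) \, w$. Multiplying by
$\varphi(z)$, for $z \in Z_1$, and using Step~\ref{Centre}, we obtain
	$$ \varphi(xt) = \varphi(x) \, \varphi(t) \, w
	\quad \text{for all $t \in sZ_1$.} $$
Consider the finite, nonempty set
	$$ T = \varphi(S_1 \cap sZ_1) = S_2 \cap \varphi(s) Z_2 . $$
If $t \in S_1 \cap sZ_1$, then $\varphi(t) \, w = \varphi(x)^{-1} \varphi(xt)$
belongs to~$S_2$, by \eqref{IsoEq}, and it also belongs to $\varphi(s) Z_2$.
Therefore $Tw \subseteq T$. This forces $w$ to have finite order, so $w = e$.

Thus $\varphi(xs) = \varphi(x) \, \varphi(s)$ for all $x \in G_1$ and $s \in S_1$.
Every element of~$G_1$ is a product of elements of~$S_1$, so $\varphi$ is a
homomorphism. This completes the proof of Theorem~\ref{TorsionFree}.
\end{proof}

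\section{Nilpotent groups with torsion} \label{TorsionSect}

\begin{proof}[Proof of Theorem~\ref{Torsion}]
Assume $\varphi(e) = e$, and let $\quot{G_2} = G_2/N_2$. This quotient is
bi-orderable, by Lemma~\ref{NilpFacts}(\ref{NilpFacts-order}). Each element of the
finite, normal subgroup~$N_1$ has only finitely many conjugates, so
Corollary~\ref{Multiplicative} gives
	$$ \quot{\varphi(nx)} = \quot{\varphi(n)} \; \quot{\varphi(x)}
	\quad \text{for all $n \in N_1$ and $x \in G_1$.} $$
In particular, $n \mapsto \quot{\varphi(n)}$ is a homomorphism from the finite
group~$N_1$ to the torsion-free group~$\quot{G_2}$, so it is trivial. The
displayed equation now says that $\varphi(N_1 x) \subseteq N_2 \, \varphi(x)$.
The same argument applies to~$\varphi^{-1}$, so equality holds. Since $N_1$
and~$N_2$ are normal, this means $\varphi(xN_1) = \varphi(x) N_2$.

By Remark~\ref{Quotient}, the induced map $G_1/N_1 \to G_2/N_2$ is an isomorphism
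of connected Cayley graphs of finite valency. By Theorem~\ref{TorsionFree}, it is
an affine bijection.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Baburin}
{\scshape Baburin, I.A.}
Subperiodic groups and bounded automorphisms of periodic graphs.
Preprint, 2026. arXiv:2605.12630.

\bibitem{Conner}
{\scshape Conner, G.R.}
Properties of translation numbers in nilpotent groups.
{\em Comm. Algebra} {\bf 26} (1998) 1069--1080.

\bibitem{GISWW}
{\scshape Godsil, C.D.; Imrich, W.; Seifter, N.; Watkins, M.E.; Woess, W.}
A note on bounded automorphisms of infinite graphs.
{\em Graphs Combin.} {\bf 5} (1989) 333--338.

\bibitem{KopytovMedvedev}
{\scshape Kopytov, V.M.; Medvedev, N.Ya.}
Right-ordered groups.
{\em Consultants Bureau, New York,} 1996.

\bibitem{LennoxRobinson}
{\scshape Lennox, J.C.; Robinson, D.J.S.}
The theory of infinite soluble groups.
{\em Oxford University Press, Oxford,} 2004.

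\bibitem{Loeh}
{\scshape L\"oh, C.}
Which finitely generated Abelian groups admit isomorphic Cayley graphs?
{\em Geom. Dedicata} {\bf 164} (2013) 97--111.

\bibitem{MoellerSeifter}
{\scshape M\"oller, R.G.; Seifter, N.}
Digraphical regular representations of infinite finitely generated groups.
{\em European J. Combin.} {\bf 19} (1998) 597--602.

\bibitem{MMV}
{\scshape Morris, D.W.; Morris, J.; Verret, G.}
Isomorphisms of Cayley graphs on nilpotent groups.
{\em New York J. Math.} {\bf 22} (2016) 453--467. arXiv:1603.01883.

\bibitem{Ryabchenko}
{\scshape Ryabchenko, A.A.}
Isomorphisms of Cayley graphs of a free abelian group.
{\em Siberian Math. J.} {\bf 48} (2007) 919--922.

\bibitem{Trofimov}
{\scshape Trofimov, V.I.}
Automorphisms of graphs and a characterization of lattices.
{\em Math. USSR-Izv.} {\bf 22} (1984) 379--391.

\end{thebibliography}

\end{document}
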